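\documentclass{amsart}
\usepackage{amssymb}

\newcommand\A{\mathbb A}
\newcommand\Z{\mathbb Z}
\newcommand\bG{\mathbf G}
\newcommand\PGL{\mathbf{PGL}}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fd{\mathfrak d}
\newcommand\fM{\mathfrak M}
\newcommand\fN{\mathfrak N}
\renewcommand\phi{\varphi}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Res{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\title[Grothendieck--Serre over toric and quotient singularities]{On the Grothendieck--Serre conjecture on principal bundles over toric and quotient singularities}
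\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a local domain and let $\bG$ be a split reductive group scheme. When $R$ is regular, Grothendieck and Serre conjectured that every generically trivial principal $\bG$-bundle over $R$ is trivial. We prove this statement for large classes of rings that are \emph{not} regular. It holds for every local ring of every toric scheme over an unramified regular base, in equal or mixed characteristic. It also holds for isolated tame quotient singularities of smooth varieties. Finally, we determine exactly which tame isolated cyclic quotient singularities satisfy it.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $R$ be a local domain; let $\bG$ be a reductive $R$-group scheme. We say that $R$ has the \emph{Grothendieck--Serre property for $\bG$} if every principal $\bG$-bundle over $R$ that has a rational section is trivial. The conjecture of Grothendieck and Serre~\cite{Serre,Gro58,Gro68} says that regular local rings have this property for all $\bG$.

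For regular rings containing a field this is due to Fedorov and Panin~\cite{FP,Panin}. In mixed characteristic, Fedorov~\cite{Fedorov} treated split groups at a smooth point of a projective scheme over a discrete valuation ring, under two conditions on the special fiber. \v{C}esnavi\v{c}ius~\cite{Ces} removed these conditions and allowed quasi-split groups. After further work of Guo--Liu~\cite{GL} and \v{C}esnavi\v{c}ius--Fedorov~\cite{CF}, Liu~\cite{Liu} settled the case of all reductive groups over unramified regular local rings. For recent results over ramified regular rings, see~\cite{Guo26,Tur}.

All of these results concern regular rings. For normal rings the property can fail already for $\PGL_m$, as Grothendieck's study of the Brauer group shows~\cite[Sect.~1]{Gro68}. In this paper we show that, for split groups, \emph{one may nevertheless replace the smooth point by an arbitrary point of a toric scheme}. There is no condition on the dimension, on the fan, or on the residue characteristic. We also treat isolated quotient singularities on varieties that need not be rational.

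The closest earlier results on toric schemes that we know of concern particular groups: Gubeladze's theorem on vector bundles~\cite{Gub} and the computation of Brauer groups by DeMeyer, Ford, and Miranda~\cite{DFM}. They deal with objects defined on the whole toric scheme. Our bundles are given only near one point, on a neighborhood that the torus does not preserve.

\subsection{Definitions and conventions}
Reductive group schemes are understood as in~\cite[Exp.~XIX]{SGA3}, so they are smooth and affine. A \emph{$\bG$-bundle} is a principal bundle for a right action of $\bG$. It is smooth and affine over its base, and it is trivial exactly when it has a section.

A \emph{toric scheme} over a ring $A$ is the $A$-scheme attached to a fan. It is covered by open subschemes $\spec A[\sigma^\vee\cap M]$, where $M$ is a lattice and $\sigma$ is a strongly convex rational polyhedral cone in the dual space.

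We say that a reductive $A$-group scheme $\bG$ has the \emph{lifting property} if the map $\bG(R)\to\bG(R/I)$ is surjective for every semilocal $A$-algebra $R$ and every ideal $I\subset R$. This is a form of retract rationality; cf.~\cite[Sect.~2]{GS}. Split groups have it. Indeed, over a semilocal ring their points are generated by the points of a split maximal torus and of the unipotent radicals of two opposite Borel subgroups~\cite[Exp.~XXVI, Cor.~5.2]{SGA3}, and these points lift. The same argument applies to quasi-split simply connected or adjoint groups.

All gradings are by $\Z$, and $S_j$ is the degree $j$ part of a graded ring $S$. In a graded $A$-algebra, $A$ is placed in degree zero. For a graded prime $\fp\subset S$ we write $S_\fp$ for the usual localization, and $S_{(\fp)}$ for the local ring of fractions $b/c$ with $b,c$ homogeneous of the same degree and $c\notin\fp$. We call $S$ \emph{graded local} if $S_0$ is local. In that case $S$ has a unique maximal graded ideal $\fn$. It is prime, and the homogeneous elements outside $\fn$ are units.

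\subsection{Main results}

\begin{theorem}\label{th:toric}
Let $A$ be a Noetherian ring that is flat and geometrically regular over a Dedekind ring or a field. Let $X$ be a toric scheme over $A$ and let $x\in X$ be any point. Let $\bG$ be a split reductive $A$-group scheme or, more generally, a reductive $A$-group scheme with the lifting property. Then $\cO_{X,x}$ has the Grothendieck--Serre property for~$\bG$.
\end{theorem}

We deduce Theorem~\ref{th:toric} from the next result, in which no regularity of any kind is assumed.

\begin{theorem}\label{th:graded}
Let $A$ be a ring and let $\bG$ be a reductive $A$-group scheme with the lifting property. Let $(S,\fn)$ be a Noetherian graded local $A$-algebra. Let $R$ be the localization of $S_{\ge0}$ at the maximal ideal $\fn_0+S_{>0}$, with its natural homomorphisms $R\to S_0$ and $R\to S_\fn$. A $\bG$-bundle over $R$ is trivial as soon as it is trivial over $S_0$ and over $S_\fn$.
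\end{theorem}

The same approximation technique applies to quotients by finite groups, which need not be abelian.

\begin{theorem}\label{th:quot}
Let $k$ be an algebraically closed field and let $\Gamma$ be a finite group whose order is invertible in $k$. Suppose that $\Gamma$ acts on a smooth affine $k$-variety $W$, fixes a closed point $w$, and acts freely on $W-w$. Then $\cO_{W,w}^\Gamma$ has the Grothendieck--Serre property for every reductive $k$-group.
\end{theorem}

For singularities that are cyclic quotients only \'etale locally, we obtain a complete answer.

\begin{theorem}\label{th:criterion}
Let $k$ be an algebraically closed field. Let $\Gamma$ be a cyclic group of order invertible in $k$, acting linearly on $\A^n_k$, $n\ge2$, and freely away from the origin. Let $R$ be the local ring of a closed point of a $k$-variety. Assume that its henselization $R^h$ is $k$-isomorphic to that of $\A^n_k/\Gamma$ at the origin. The following are equivalent:
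\begin{enumerate}
\item[(a)] $R$ has the Grothendieck--Serre property for every reductive $k$-group;
\item[(b)] $R$ has the Grothendieck--Serre property for $\PGL_m$ for all $m$;
\item[(c)] the map of divisor class groups $\Cl(R)\to\Cl(R^h)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{remarks*}
$\bullet$ For the zero lattice, Theorem~\ref{th:toric} contains the main theorem of~\cite{Fedorov} and the split case of~\cite{Ces}. We do not reprove the smooth case; it is the start of our induction.

$\bullet$ The geometric regularity of $A$ is needed only at that starting point. The proof works for any regular ring $A$ such that the local rings of the Laurent polynomial rings over $A$ have the Grothendieck--Serre property for $\bG$.

$\bullet$ It is essential that $\bG$ comes from the base. Theorems~\ref{th:toric} and~\ref{th:quot} are false for quasi-split group schemes defined only over the local ring, and Theorem~\ref{th:quot} is false for the semilocal ring of two fixed points; see Example~\ref{ex:sharp}.

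$\bullet$ The natural statement beyond Theorem~\ref{th:toric} is that split groups satisfy the Grothendieck--Serre property over every local ring that is log regular in the sense of Kato~\cite{Kato}. We have not been able to prove or disprove this. The proof of Theorem~\ref{th:toric} uses a retraction onto a boundary divisor, which a log regular scheme need not have.
\end{remarks*}

\subsection{Example: quadratic forms}

\begin{theorem}\label{th:forms}
Let $R$ be one of the local rings in Theorem~\ref{th:toric} or Theorem~\ref{th:quot}, and assume that $2\in R^\times$. Two nondegenerate quadratic forms over $R$ that are isometric over the fraction field of $R$ are isometric over $R$.
\end{theorem}

\subsection{Outline of the paper}
Theorem~\ref{th:toric} follows from Theorem~\ref{th:graded} by removing the rays of a cone one at a time (Section~\ref{sect:end}).

Theorems~\ref{th:graded} and~\ref{th:quot} are proved by Noetherian induction. In the induction step we have one section of the bundle away from a divisor and another on an \'etale neighborhood of that divisor. We need to approximate their ratio by a rational map to $\bG$. In Section~\ref{sect:approx} we show that this is possible if, after a small perturbation of its argument, the ratio becomes algebraic along the locus where it leaves a rational chart of $\bG$. The perturbations are constructed in Sections~\ref{sect:line} and~\ref{sect:quot}. Section~\ref{sect:last} contains the proofs of Theorems~\ref{th:criterion} and~\ref{th:forms} and the counterexamples.

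Several ingredients have known prototypes. Working on a relative curve with a section and a quasi-finite divisor goes back to Quillen~\cite{Quillen73} and, for principal bundles, to Colliot-Th\'el\`ene and Ojanguren~\cite{CTO}. The rescaling in Lemma~\ref{lm:move} is in the spirit of the dilations of~\cite{Quillen76,Liu}. Changing the argument of a rational map in order to remove its poles is an idea that appears in the work of Banecki~\cite{Ban}.

\section{Approximating points of $\bG$}\label{sect:approx}

In this section and the next, $\bG$ is a reductive $A$-group scheme with the lifting property. All rings are $A$-algebras and all homomorphisms are $A$-linear.

\begin{lemma}\label{lm:patch}
Let $I_1,I_2$ be ideals of a local ring $R$. A $\bG$-bundle over $R$ that is trivial over $R/I_1$ and over $R/I_2$ is trivial over $R/I_1I_2$.
\end{lemma}
\begin{proof}
Choose sections over $R/I_1$ and $R/I_2$. Over $R/(I_1+I_2)$ they differ by a point of $\bG$, which lifts to $R/I_1$. Thus we may assume that they agree, and glue them to a section over $R/(I_1\cap I_2)$. Since $(I_1\cap I_2)^2\subset I_1I_2$, this section lifts to $R/I_1I_2$ by smoothness.
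\end{proof}

\begin{definition}
An element $g\in\bG(R)$ is \emph{parametrized over $R$} if there are a polynomial $d\in A[z_1,\dotsc,z_n]$, an element $\phi\in\bG(A[z_1,\dotsc,z_n][1/d])$, and $\zeta\in R^n$ such that $d(\zeta)\in R^\times$ and $g=\phi(\zeta)$.
\end{definition}

\begin{lemma}\label{lm:param}
If $R$ is semilocal, then every element of $\bG(R)$ is parametrized over $R$.
\end{lemma}
\begin{proof}
Write $R$ as a quotient of a polynomial $A$-algebra, possibly in infinitely many variables. Semilocalize this algebra at the preimages of the maximal ideals of $R$. The given element lifts to the semilocalization. The lift involves finitely many variables and one denominator.
\end{proof}

\begin{lemma}\label{lm:dense}
Let $O$ be a local domain with fraction field $K$, and let $V$ be a discrete valuation ring of $K$ containing the image of $A$. Assume that some $\pi\in O^\times$ lies in the maximal ideal of $V$. Then $\bG(K)=\bG(V)\,\bG(O)$.
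\end{lemma}
\begin{proof}
We may assume that the maximal ideal $\fm$ of $O$ is nonzero. Give $K$ the topology of $V$. For $b\in O$ and $0\ne c\in\fm$, the elements $b/(c+\pi^j)$ lie in $O$ and tend to $b/c$. Hence $O$ is dense in $K$, and so is $\fm$.

Let $g\in\bG(K)$. Lemma~\ref{lm:param}, applied to $(1,g)\in\bG(O\times K)$, gives $d$, $\phi$, $\zeta^0\in O^n$, and $\zeta\in K^n$ with $d(\zeta^0)\in O^\times$ and $\phi(\zeta)=g$. Choose $\zeta'\in O^n$ congruent to $\zeta^0$ modulo $\fm$ and close to $\zeta$. Then $\phi(\zeta')\in\bG(O)$. Moreover $g\,\phi(\zeta')^{-1}\in\bG(V)$, because $\bG(V)$ is open in $\bG(K)$.
\end{proof}

\begin{lemma}\label{lm:cont}
Let $B$ be a ring, $\delta\in B$, and $\gamma\in\bG(B[1/\delta])$. There is $N\ge2$ with the following property. Let $\beta_1,\beta_2\colon B\to R$ be homomorphisms to a local ring. Assume that $\beta_1(\delta)$ is a nonzerodivisor in the maximal ideal, and that $\beta_1\equiv\beta_2\bmod\beta_1(\delta)^N$. Then $\beta_2(\delta)$ is a unit multiple of $\beta_1(\delta)$, and $\beta_1(\gamma)\beta_2(\gamma)^{-1}\in\bG(R)$.
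\end{lemma}
\begin{proof}
The first assertion holds for any $N\ge2$. Choose finitely many generators of the $A$-algebra $\cO(\bG)$ that vanish on the unit section. Their values at the point $(\gamma\otimes1)(1\otimes\gamma)^{-1}$ can be written as $b_i/(\delta\otimes\delta)^r$, with $b_i$ in the kernel of the multiplication map $B\otimes_AB\to B$. The homomorphism $\beta_1\otimes\beta_2$ sends this kernel into $\beta_1(\delta)^NR$. So $N=2r+2$ works.
\end{proof}

\subsection{The approximation step}
Let $(S,\fn)$ be a Noetherian graded local ring. We write $\hat S$ for the completion of $S_\fn$. The associated primes of a graded $S$-module are graded, hence contained in $\fn$ (see~\cite[Sect.~1.5]{BH} for this and for the graded Nakayama lemma). Therefore $J\hat S\cap S=J$ for every graded ideal $J$. If $S$ is a domain, then the field $S_{(0)}$ of homogeneous fractions of degree zero embeds in the total fraction ring $Q$ of $\hat S$, and
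\begin{equation}\label{eq:cap}
S_{(0)}\cap\hat S=S_0 .
\end{equation}

\begin{proposition}\label{pr:approx}
Let $H$ be a graded ring and let $p,\Delta\in H$ be homogeneous elements such that $p$ divides $\Delta$. Let $\gamma\in\bG(H[1/p]_0)$ be parametrized over $H[1/\Delta]_0$. Then there is $N\ge2$ with the following property.

Let $(S,\fn)$ be a Noetherian graded local domain and let $0\ne f\in\fn$. Let $\alpha,\theta\colon H\to\hat S$ be homomorphisms such that
\begin{enumerate}
\item[(i)] $\alpha(p)=f$ and $\alpha\equiv\theta\bmod f^N$;
\item[(ii)] $\theta(H_j)\subset S_j+\theta(\Delta)^N\hat S$ for all $j$.
\end{enumerate}
Let $\cF$ be a $\bG$-bundle over $S_0$ with sections $s\in\cF(S_{(0)})$ and $u\in\cF(\hat S)$ such that $s=u\cdot\alpha(\gamma)$ in $\cF(Q)$. Then $\cF$ is trivial.
\end{proposition}
\begin{proof}
Write $\gamma=\phi(\zeta)$ over $H[1/\Delta]_0$, with $d(\zeta)$ invertible. Write $\zeta_i=y_i/y_0$, where $y_0$ is a positive power of $\Delta$ and the $y_i\in H$ are homogeneous of the same degree. Consider the homogeneous polynomial
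\[
\delta:=Y_0^{1+\deg d}\,d(Y_1/Y_0,\dotsc,Y_n/Y_0)\in A[Y_0,\dotsc,Y_n].
\]
The element $\delta(y)$ is divisible by $\Delta$, and it divides $\Delta^c$ for some $c\ge1$. Let $N_1$ and $N_2$ be the integers given by Lemma~\ref{lm:cont} for $(H,p,\gamma)$ and for $(A[Y],\delta,\phi(Y/Y_0))$. Set $N:=\max(N_1,cN_2)$.

We claim that $\alpha(\gamma)\in\bG(\hat S)\,\bG(S_{(0)})$. By~(i), $\theta(p)$ is a unit multiple of $f$, and $\alpha(\gamma)\theta(\gamma)^{-1}\in\bG(\hat S)$. So it suffices to prove the claim for $\theta(\gamma)$.

Since $p$ divides $\Delta$, the element $\theta(\Delta)$ lies in the maximal ideal of $\hat S$. By~(ii), it is then a unit multiple of an element of $S$. Hence it is either zero or a nonzerodivisor. If it is zero, then $\theta$ is a graded homomorphism to $S$, and $\theta(\gamma)\in\bG(S_{(0)})$.

Otherwise, $\theta(\delta(y))$ is a nonzerodivisor in the maximal ideal. By~(ii), there are homogeneous $y_i'\in S$, all of the same degree, with $y_i'\equiv\theta(y_i)\bmod\theta(\Delta)^N$. These congruences also hold modulo $\theta(\delta(y))^{N_2}$. Apply Lemma~\ref{lm:cont} to the homomorphisms $Y\mapsto\theta(y)$ and $Y\mapsto y'$. We find that $\delta(y')\ne0$, so that $\phi(y'/y_0')\in\bG(S_{(0)})$, and that $\theta(\gamma)\phi(y'/y'_0)^{-1}\in\bG(\hat S)$. This proves the claim.

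Write $\alpha(\gamma)=hg$ with $h\in\bG(\hat S)$ and $g\in\bG(S_{(0)})$. The section $sg^{-1}=uh$ is defined both over $S_{(0)}$ and over $\hat S$. As $\cF$ is affine, it is defined over $S_0$ by~\eqref{eq:cap}.
\end{proof}

\section{Bundles over a graded affine line: Proof of Theorem~\ref{th:graded}}\label{sect:line}

\subsection{Comparing two sections}
Let $(S,\fn)$ be a Noetherian graded local ring. Grade $S[t]$ by $\deg t=-1$, and consider its graded primes
\[
\fN:=\fn S[t]\subset\fM:=\fn S[t]+tS[t].
\]
Let $T$ be the localization of $S[t]$ at the homogeneous elements outside $\fM$. Each such element is a unit of $S$ times an element of degree zero. So $T$ is also the localization of $S[t]$ at $S[t]_0-\fM$. The ring $T$ is graded local, and $T_0=S[t]_{(\fM)}$.

For $a\in\fn_{-1}$, the substitution $t=a$ defines a graded homomorphism $T\to S$. If $\cE$ is a $\bG$-bundle over $T_0$, we denote by $\cE_a$ the resulting bundle over $S_0$.

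\begin{proposition}\label{pr:line}
Let $\cE$ be a $\bG$-bundle over $T_0$. Assume that $\cE$ is trivial over $S[t]_{(\fN)}$ and that $\cE_0$ is trivial. Then $\cE_a$ is trivial for every $a\in\fn_{-1}$.
\end{proposition}

The proof takes up most of this section. Fix $a$. The hypotheses are inherited by the quotients of $S$ by proper graded ideals. By Noetherian induction we may assume that
\begin{equation}\label{eq:ind}
\text{$\cE_a$ is trivial over $(S/J)_0$ for every nonzero graded ideal $J$.}
\end{equation}
If $S$ is not a domain, then $J_1J_2=0$ for some nonzero graded ideals $J_1,J_2$, and Lemma~\ref{lm:patch} finishes the proof. So we assume from now on that $S$ is a domain and that $a\ne0$.

\begin{lemma}\label{lm:p}
There are a homogeneous polynomial $p\in tS[t]$, with $p\notin\fN$ and $p(a)\ne0$, and a section $s\in\cE(T[1/p]_0)$.
\end{lemma}
\begin{proof}
Put $K:=S[t]_{(0)}$, $O:=S[t]_{(\fN)}$, and $V:=S[t]_{(\fp)}$, where $\fp:=(t-a)S[t]$. Both $O$ and $V$ contain $T_0$. Since $t\notin\fN$ has degree $-1$, the fraction field of $O$ is $K$. The ring $V$ is the discrete valuation ring of $K$ given by the order of vanishing at $t=a$. Its uniformizer $(t-a)/t$ is a unit of $O$.

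Choose $s\in\cE(O)$. Discrete valuation rings have the Grothendieck--Serre property for all reductive group schemes~\cite{Guo22}, so $\cE(V)\ne\emptyset$. By Lemma~\ref{lm:dense} we can multiply $s$ by an element of $\bG(O)$ so that it also lies in $\cE(V)$. Then $s\in\cE(O\cap V)$.

Let $b/c\in O\cap V$, where $c\notin\fN$. Every power of the monic polynomial $t-a$ that divides $c$ also divides $b$. After cancelling, we have $c(a)\ne0$. The section $s$ involves finitely many such denominators, and we let $p$ be their product times $t$.
\end{proof}

\subsection{An \'etale neighborhood}
Set $f:=p(a)$, a nonzero homogeneous element of $\fn$. The bundle $\cE$ is trivial over $(T/tT)_0=S_0$ by assumption. It is trivial over $(T/(t-a,f))_0=(S/fS)_0$ by~\eqref{eq:ind}. Let $I\subset T_0$ be the product of the ideals defining these two quotients. By Lemma~\ref{lm:patch}, $\cE$ has a section over $T_0/I$.

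A section of a smooth affine scheme over a closed subscheme of an affine base extends to an \'etale neighborhood of that subscheme~\cite[Tag 07M7]{Stacks}. So there are a local, essentially \'etale homomorphism $T_0\to H_0$ with $H_0/IH_0=T_0/I$, and a section $u\in\cE(H_0)$.

Put $H:=T\otimes_{T_0}H_0$. This is a Noetherian graded local ring with maximal graded ideal $\fM H$. Since $H_0/I^jH_0=T_0/I^j$ for all $j\ge1$, we have
\begin{equation}\label{eq:H}
H/tH=S,\qquad H/(t-a,f^j)=S/f^jS.
\end{equation}
The local ring $H_{\fM H}$ is essentially \'etale over $S[t]_\fM$ and has the same residue field. So its completion is $\hat S[[t]]$, and $H_{\fM H}/\fn H_{\fM H}$ is a discrete valuation ring in which $p\ne0$. The graded local ring $H/\fn H$ embeds in this discrete valuation ring. Hence $\fn H$ is a graded prime that does not contain $p$.

Write $s=u\gamma$ with $\gamma\in\bG(H[1/p]_0)$. By Lemma~\ref{lm:param}, $\gamma$ is parametrized over the local ring $H_{(\fn H)}$. Therefore it is parametrized over $H[1/\Delta]_0$ for some homogeneous $\Delta\notin\fn H$ divisible by $p$. Let $N$ be the integer that Proposition~\ref{pr:approx} attaches to $(H,p,\Delta,\gamma)$. Set
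\[
D:=H/\Delta^NH,\qquad\fd:=\fM D.
\]
Then $(D,\fd)$ is graded local, and $D/\fd=S/\fn$.

\begin{lemma}\label{lm:ZMT}
There is a finite graded $S$-subalgebra $C\subset D$ such that $D$ is the localization of $C$ at $C_0-\fd$.
\end{lemma}
\begin{proof}
By construction, $D$ is the localization of a finitely generated graded $S$-subalgebra $B$ at $B_0-\fd$. As $\Delta\notin\fn H$, the ring $D_\fd/\fn D_\fd$ is a proper quotient of the discrete valuation ring above. So $B$ is quasi-finite over $S$ at $\fd\cap B$.

Let $B'$ be the integral closure of $S$ in $B$. It is a graded subring~\cite[Ch.~V, \S1, no.~8]{Bou}. Let $b_1,\dotsc,b_m$ be homogeneous generators of $B$ over $S$. By Zariski's Main Theorem~\cite[Tag 00Q9]{Stacks}, there is $g\in B'-\fd$ with $gb_i\in B'$ for all $i$. Replace $g$ by one of its homogeneous components outside $\fd$. Multiplying by a homogeneous unit of $S$, we may assume that $\deg g=0$. Now take $C:=S[g,gb_1,\dotsc,gb_m]$, for which $C[1/g]=B[1/g]$.
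\end{proof}

\subsection{Moving the section}
The next lemma is the main step. It perturbs the section $t=a$ so that the part of it lying in $\spec D$ is a closed subscheme of $\spec S$.

\begin{lemma}\label{lm:move}
There is $\psi\in H_{-1}$ such that $\psi\equiv t\bmod\fn H$, $\psi\in(t-a,f^N)H$, and the homomorphism $S\to D/\psi D$ is surjective.
\end{lemma}
\begin{proof}
Let $C$ be as in Lemma~\ref{lm:ZMT}. The ring $C_0$ is finite over $S_0$, hence semilocal. By~\eqref{eq:H}, $S_0$ surjects onto the degree zero parts of $D/tD$ and of $D/(t-a,f^N)$. So the ideals
\[
J_1:=C_0\cap tD,\qquad J_2:=C_0\cap(t-a,f^N)D
\]
are contained in no maximal ideal of $C_0$ other than $\fd\cap C_0$.

By the Chinese Remainder Theorem there is $e\in1+J_1$ lying in all the other maximal ideals of $C_0$. Write
\[
1-e=ty,\qquad y\in D_1.
\]
Choose $\varepsilon\in C_0-\fd$ with $\varepsilon y\in C$. It is invertible modulo $J_2$. After multiplying it by an element of $C_0$, we may assume that $\varepsilon\in1+J_2$. Lift $\varepsilon$ to $\tilde\varepsilon\in H_0$ with $\tilde\varepsilon\equiv1\bmod(t-a,f^N)$, and put
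\[
\psi:=t-\tilde\varepsilon a.
\]
The first two properties are clear.

Let $\bar C$ be the image of $C$ in $D/\psi D$. In $\bar C$ we have
\[
1-e=a\cdot(\varepsilon y)\in(\fn\bar C)_0.
\]
Since $\bar C$ is finite over $S$, the graded Nakayama lemma shows that $(\fn\bar C)_0$ lies in every maximal ideal of $\bar C_0$. Thus $e$ is a unit in $\bar C_0$. By the choice of $e$, the only maximal ideal of $\bar C_0$ is the image of $\fd\cap C_0$. Hence the elements of $C_0-\fd$ are units in $\bar C$, and $\bar C=D/\psi D$.

We have shown that $D/\psi D$ is finite over $S$. Its reduction modulo $\fn$ is $D/(t,\fn)=S/\fn$. One more application of the graded Nakayama lemma gives the surjectivity.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:graded}}
We first finish the proof of Proposition~\ref{pr:line}. Both $t-a$ and $\psi$ are congruent to $t$ modulo $\fn$. By Weierstrass division we get homomorphisms
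\[
\alpha\colon H\to\hat S[[t]]/(t-a)=\hat S,\qquad
\theta\colon H\to\hat S[[t]]/(\psi)=\hat S.
\]
We have $\alpha(p)=f$, and $\alpha\equiv\theta\bmod f^N$ because $\psi\in(t-a,f^N)$. The graded homomorphism $S\to H/(\psi,\Delta^N)$ is surjective, which gives condition~(ii) of Proposition~\ref{pr:approx}. Applying $\alpha$ to $s=u\gamma$, we get
\[
\alpha(s)=\alpha(u)\alpha(\gamma),\qquad\alpha(s)\in\cE_a(S_{(0)}),\quad\alpha(u)\in\cE_a(\hat S).
\]
By Proposition~\ref{pr:approx}, $\cE_a$ is trivial. This proves Proposition~\ref{pr:line}.

Now let $R$ be as in Theorem~\ref{th:graded}. The substitution $t=1$ identifies $S[t]_0$ with $S_{\ge0}$, $T_0$ with $R$, and $S[t]_{(\fN)}$ with $S_\fn$. So a bundle $\cE$ as in the theorem satisfies the hypotheses of Proposition~\ref{pr:line}.

Let $S'$ be a second copy of $T$, with variable $t'$ in place of $t$. It is a Noetherian graded local $S$-algebra whose maximal graded ideal lies over $\fn$. Hence the hypotheses of Proposition~\ref{pr:line} are preserved by the base change from $S$ to $S'$. Apply the proposition over $S'$ with $a=t'$. The bundle that it trivializes is $\cE$ itself, viewed over $S'_0=R$. \qed

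\section{End of proof of Theorem~\ref{th:toric}}\label{sect:end}

The ring $A$ is regular, so we may assume that it is a domain. We may also assume that $X=\spec A[\sigma^\vee\cap M]$. We use induction on the number $n$ of rays of $\sigma$, for all lattices and all points $x$ at once. Let $\cE$ be a $\bG$-bundle over $R:=\cO_{X,x}$ with a rational section.

Suppose first that $x$ lies in the torus $\spec A[M]$, as is always the case for $n=0$. Then $R$ is a Noetherian local ring, flat and geometrically regular over a Dedekind ring or a field. The main theorem of~\cite{Liu} says that such rings have the Grothendieck--Serre property for all reductive group schemes. (For split $\bG$ one may use~\cite{Ces} instead.) So $\cE$ is trivial.

Otherwise $x$ lies on the boundary divisor $X_v$ attached to a ray of $\sigma$, with primitive generator $v$. Let $\sigma'$ be the cone spanned by the other $n-1$ rays. Put $S:=A[(\sigma')^\vee\cap M]$, and give the monomial $\chi^m$ degree $\langle m,v\rangle$. Then
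\[
S_{\ge0}=A[\sigma^\vee\cap M],\qquad S_0=A[\sigma^\vee\cap v^\perp\cap M],
\]
and $X_v=\spec S_0$ is the closed subscheme of $X$ cut out by $S_{>0}$.

The ring $S^x:=S\otimes_{S_0}\cO_{X_v,x}$ is Noetherian and graded local; let $\fn$ be its maximal graded ideal. The local ring that Theorem~\ref{th:graded} attaches to $S^x$ is $R$. We check the two hypotheses of that theorem.

The ring $(S^x)_\fn$ is a local ring of the toric scheme $\spec S$, and it contains $R$. The cone $\sigma'$ has $n-1$ rays. By induction, $\cE$ is trivial over $(S^x)_\fn$.

The local ring of $X$ at the generic point of $X_v$ is a discrete valuation ring, so $\cE$ is trivial over it~\cite{Guo22}. Hence the restriction of $\cE$ to $(S^x)_0=\cO_{X_v,x}$ has a rational section. Now $X_v$ is the toric scheme attached to the image of $\sigma$ modulo $\mathbb Rv$, a strongly convex cone with at most $n-1$ rays. By induction, $\cE$ is trivial over $(S^x)_0$.

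Theorem~\ref{th:graded} now shows that $\cE$ is trivial. \qed

\section{Quotient singularities: Proof of Theorem~\ref{th:quot}}\label{sect:quot}

We take $A=k$. Reductive $k$-groups are split, so the results of Section~\ref{sect:approx} apply. All gradings in this section are trivial. Since $\#\Gamma$ is invertible, taking $\Gamma$-invariants is exact. The following projection lemma plays the role of Lemma~\ref{lm:move}.

\begin{lemma}\label{lm:proj}
Let $\Gamma$ act on a smooth affine $k$-scheme $W'$ of pure dimension $n$, fixing a closed point $w'$ and acting freely elsewhere. Let $V$ be the tangent space at $w'$. Let $B\ni w'$ be a $\Gamma$-stable closed subscheme of dimension less than $n$. Then there is an equivariant morphism $\psi\colon W'\to V$, \'etale at $w'$, such that $\psi(w')=0$ and $\cO_{V,0}\to\cO_{B,w'}$ is surjective.
\end{lemma}
\begin{proof}
It suffices to find $\psi$, \'etale at $w'$, such that $\psi|_B$ is finite and $w'$ is its only zero. Indeed, the fiber of $\psi|_B$ over $0$ is then a reduced point, and Nakayama's lemma applies. For this purpose we may assume that $B$ is reduced.

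Let $Z:=B/\Gamma$ and let $z$ be the image of $w'$. The coherent sheaf $\cM:=(\cO_B\otimes V)^\Gamma$ on $Z$ is locally free of rank $n$ away from $z$. Its pullback to $B-w'$ is $\cO\otimes V$. By averaging, choose an equivariant $\psi_0\colon W'\to V$ that vanishes at $w'$ and whose differential there is the identity. Every section in $\psi_0|_B+\fm_z^2\cM$ extends to an equivariant morphism $W'\to V$ with the same two properties.

Choose a projective closure $\bar Z$ of $Z$ and a coherent extension $\bar\cM$ of $\cM$. Blowing up a subscheme at infinity and passing to the strict transform, we may assume that $\bar\cM$ is locally free of rank $n$ on $\bar Z-z$ (flattening by blow-up,~\cite[I, Thm.~5.2.2]{RG}). The boundary $\bar Z-Z$ is still the support of an ample effective Cartier divisor $Y$: take a large multiple of the pullback of the hyperplane at infinity, minus the exceptional divisor.

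Let $\rho\colon\bar B\to\bar Z$ be the normalization of $\bar Z$ in $B$. It is finite, and $\rho^{-1}(Z)=B$. For some $c$, the identification of $\cO\otimes V$ with $\rho^*\cM$ extends to a homomorphism
\begin{equation}\label{eq:c}
\cO\otimes V\to\rho^*\bar\cM(cY)\quad\text{over }\bar B-w'.
\end{equation}
Take $m>c$ so large that $\psi_0$ extends to a section of $\bar\cM(mY)$ and $\fm_z^2\bar\cM(mY)$ is globally generated. Since $n>\dim\bar Z$, a general section
\[
\psi\in\psi_0+H^0(\bar Z,\fm_z^2\bar\cM(mY))
\]
has no zeros on $\bar Z-z$.

It remains to see that the affine morphism $\psi|_B$ is proper. If it is not, the valuative criterion gives a morphism from the spectrum of a discrete valuation ring to $\bar B$, with generic point in $B$ and closed point over $Y$, along which $\psi$ is a regular $V$-valued function. By~\eqref{eq:c} and $m>c$, the section $\psi$ of $\bar\cM(mY)$ vanishes at the image of the closed point. This is a contradiction.
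\end{proof}

\subsection{End of the proof of Theorem~\ref{th:quot}}
Put $\tilde R:=\cO_{W,w}$ and $R:=\tilde R^\Gamma$, and let $\fm$ be the maximal ideal of $R$. Suppose that $\cE$ is a nontrivial $\bG$-bundle over $R$ with a rational section.

Choose an ideal $\fp$ maximal among those for which $\cE$ is nontrivial over $S:=R/\fp$. It is prime by Lemma~\ref{lm:patch}, and $\fp\ne\fm$ because $k$ is algebraically closed. The action is free away from $w$, so $R_\fp$ is a regular local ring containing $k$. By~\cite{FP}, $\cE$ is trivial over $R_\fp$. Thus there are $p\in\fm-\fp$ and $s\in\cE(R[1/p])$. Let $f\ne0$ be the image of $p$ in $S$.

The bundle $\cE$ is trivial modulo $I:=\fp+pR$. As in Section~\ref{sect:line}, there are a local, essentially \'etale homomorphism $R\to H$ with $H/IH=R/I$, and a section $u\in\cE(H)$. Write $s=u\gamma$ with $\gamma\in\bG(H[1/p])$. The ring $H$ is a normal local domain. By Lemma~\ref{lm:param} for its fraction field, $\gamma$ is parametrized over $H[1/\Delta]$ for some nonzero multiple $\Delta$ of $p$. Let $N$ be given by Proposition~\ref{pr:approx}.

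Put $\tilde H:=H\otimes_R\tilde R$ and $\tilde S:=S\otimes_R\tilde R$, and let $S^*$ be the completion of $\tilde S$. These are local rings, with rings of invariants $H$, $S$, and $\hat S$. The rings $\tilde H$ and $\tilde R$ have the same completion. This gives an equivariant local homomorphism $\alpha\colon\tilde H\to S^*$. Since $\tilde H=\tilde R+I^N\tilde H$, we have
\begin{equation}\label{eq:alpha}
\alpha(\tilde H)\subset\tilde S+f^NS^*.
\end{equation}

Spread $H$ out to an irreducible affine \'etale neighborhood of the image of $w$ in $W/\Gamma$. We may assume that it has a single point over this image and that $\Delta$ is regular on it. Let $W'$ be its pullback to $W$, so that $\tilde H=\cO_{W',w'}$. Apply Lemma~\ref{lm:proj} to $B:=\{\Delta^N=0\}$. We get an equivariant, essentially \'etale homomorphism $\cO_{V,0}\to\tilde H$ such that
\begin{equation}\label{eq:onto}
\tilde H=\cO_{V,0}+\Delta^N\tilde H.
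\end{equation}

Let $V^\vee\subset\cO_{V,0}$ be the space of linear functions. By~\eqref{eq:alpha} and averaging, there is an equivariant linear map $\lambda\colon V^\vee\to\tilde S$ congruent to $\alpha|_{V^\vee}$ modulo $f^N$. Its values lie in the maximal ideal. The completion of $\tilde H$ is the power series ring on $V^\vee$. So $\lambda$ extends to an equivariant local homomorphism $\theta\colon\tilde H\to S^*$ with $\theta\equiv\alpha\bmod f^N$.

We have $\theta(\cO_{V,0})\subset\tilde S$. By~\eqref{eq:onto}, it follows that $\theta(\tilde H)\subset\tilde S+\theta(\Delta)^NS^*$. Taking invariants, we obtain homomorphisms $\alpha,\theta\colon H\to\hat S$ that satisfy conditions~(i) and~(ii) of Proposition~\ref{pr:approx}. That proposition, applied to the sections $\alpha(s)$ and $\alpha(u)$, shows that $\cE$ is trivial over $S$. This contradicts the choice of $\fp$. \qed

\section{Proofs of Theorems~\ref{th:criterion} and~\ref{th:forms}}\label{sect:last}

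We recall the obstruction coming from the Brauer group; cf.~\cite[Sect.~1]{Gro68}.

\begin{lemma}\label{lm:Br}
Let $R$ be the semilocal ring of finitely many closed points on a normal variety over an algebraically closed field. Assume that $R$ is regular away from its maximal ideals. If the cokernel of $\Cl(R)\to\bigoplus_\fm\Cl(R^h_\fm)$ is finite and nonzero, then for some $m$ there is a nontrivial $\PGL_m$-bundle over $R$ with a rational section.
\end{lemma}
\begin{proof}
We use \'etale cohomology. Let $K$ be the fraction field, and let $\mathcal C$ and $\mathcal W$ be the sheaves of Cartier and Weil divisors. By Hilbert's Theorem~90, the kernel of $H^2(R,\mathbb G_m)\to H^2(K,\mathbb G_m)$ is $H^1(R,\mathcal C)$. We have $H^1(R,\mathcal W)=0$. The sheaf $\mathcal W/\mathcal C$ is concentrated at the closed points, with stalks $\Cl(R^h_\fm)$. So $H^1(R,\mathcal C)$ is the cokernel in the statement. By Gabber's theorem~\cite{Gabber}, every torsion class in $H^2(R,\mathbb G_m)$ is represented by an Azumaya algebra. A nonzero class in the kernel therefore gives the required bundle.
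\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Let $r:=\#\Gamma$, and let $P$ be the henselization of $\A^n_k$ at the origin. The group $\Cl(R^h)$ is cyclic of order $r$. Its elements are represented by the $\Gamma$-isotypic components of $P$. Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{lm:Br}.

Assume (c). The map $\Cl(R)\to\Cl(R^h)$ is injective by faithful flatness, so it is bijective. Let $Z$ be a Weil divisor generating $\Cl(R)$. A generator of $R(rZ)$ defines an algebra structure on $\tilde R:=\bigoplus_{i=0}^{r-1}R(iZ)$, with an action of $\mu_r$ whose ring of invariants is $R$.

Every unit of $R^h$ is an $r$-th power, so $\tilde R\otimes_RR^h\simeq P$, compatibly with an isomorphism $\mu_r\simeq\Gamma$. Hence $\tilde R$ is a regular local ring, and the action is free away from its closed point. After spreading out, Theorem~\ref{th:quot} gives (a).
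\end{proof}

\begin{example}\label{ex:sharp}
Let $k$ be algebraically closed of characteristic different from $2$. Let $R$ be the local ring of $\A^3_k/\{\pm1\}$ at the origin. It is covered both by Theorem~\ref{th:toric} and by Theorem~\ref{th:quot}. Put $q:=x_1^2+x_2^2+x_3^2$, and consider the finite \'etale $R$-algebra
\[
R':=R[y]/(y^2-1-q).
\]
Let $W\subset\A^4_k$ be the quadric $y^2=1+q$, with the involution $(x,y)\mapsto(-x,y)$. Then $R'$ is the semilocal ring of $W/\{\pm1\}$ at the images of the two fixed points.

The variety $W$ is the complement of a smooth hyperplane section in a smooth projective quadric threefold. So it has trivial Picard group and only constant units. It follows that $\Cl(W/\{\pm1\})=\Z/2\Z$, and $\Cl(R')$ has order at most two. On the other hand, $\bigoplus_\fm\Cl((R'_\fm)^h)=(\Z/2\Z)^2$.

By Lemma~\ref{lm:Br}, there is a nontrivial $\PGL_m$-bundle over $R'$ with a rational section. Equivalently, $R$ does not have the Grothendieck--Serre property for the quasi-split adjoint group scheme $\Res_{R'/R}\PGL_m$.
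\end{example}

\begin{proof}[Proof of Theorem~\ref{th:forms}]
We follow the argument of~\cite[Sect.~5]{Fedorov}. Let $q,q'$ be the two forms, of rank $n$, and let $K$ be the fraction field of $R$. The form $q'\perp(-q)$ is hyperbolic over $K$. So it defines a generically trivial bundle under the split group $\mathbf O_{2n}$.

The associated $\Z/2\Z$-bundle is trivial, because $R$ is normal. Hence our bundle comes from an $\mathbf{SO}_{2n}$-bundle. The latter is generically trivial, since $\mathbf O_{2n}(K)\to\Z/2\Z$ is surjective. By Theorem~\ref{th:toric} or Theorem~\ref{th:quot} it is trivial. Therefore $q'\perp(-q)\simeq q\perp(-q)$. Witt cancellation over a local ring in which $2$ is invertible gives $q'\simeq q$.
\end{proof}

\end{document}
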